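\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=145mm,textheight=220mm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\mz}{{\mathbb Z}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\qform}[1]{{\langle{#1}\rangle}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ba}{\overline{\rule{2.5mm}{0mm}\rule{0mm}{4pt}}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Decomposability of quadratic pairs in degree $12$}
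\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qu\'eguiner-Mathieu and Tignol proved that, over a field of characteristic
different from~$2$, an orthogonal involution of degree~$12$ with trivial
discriminant and Clifford invariant is a tensor product of orthogonal
involutions of degrees $6$ and~$2$. We remove the restriction on the
characteristic, and prove the theorem for quadratic pairs over every semilocal
ring, and more generally over every LG ring. It is false over arbitrary
commutative rings. We also weaken the hypothesis on the Clifford algebra: if one
of its components is Brauer-equivalent to a quaternion algebra, then the
quadratic pair comes from a product of two quaternion algebras over a cubic
\'etale algebra. This fails for components of index~$4$. As an application, in
characteristic~$2$ every central simple algebra of degree~$12$ and exponent~$2$
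carries a quadratic pair with trivial invariants.
\end{abstract}

\maketitle

Groups of type $D$ are described by algebras with orthogonal involution only when
$2$ is invertible. In general one needs quadratic pairs, introduced over fields
in~\cite[\S5]{KMRT} and over arbitrary bases in~\cite{CF}. They are twisted forms
of quadratic spaces, and they have a discriminant and a Clifford algebra. In low
degree, conditions on these two invariants have strong structural consequences.

The model for degree~$12$ is Pfister's theorem~\cite{Pf}: in characteristic
different from~$2$, a $12$-dimensional quadratic form whose two invariants vanish
is a multiple of a binary form. Garibaldi and Qu\'eguiner-Mathieu~\cite{GQ} used
the open orbit in a projective half-spin representation, found by
Igusa~\cite{Ig}, to show that an orthogonal involution of degree~$12$ with
trivial invariants becomes hyperbolic over a quadratic extension.
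Qu\'eguiner-Mathieu and Tignol then decomposed such an involution as a sum of
three involutions of degree~$4$ \cite[Cor.~3.3]{QT1} and, by means of their
descent theorem for unitary involutions \cite[Th.~1.3]{QT2}, as a tensor product
of involutions of degrees $6$ and~$2$ \cite[Th.~1.3]{QT3}. All these results are
stated over fields of characteristic different from~$2$.

Our main result, Theorem~\ref{main.thm}, establishes the tensor product
decomposition over every LG ring. This class contains all fields and all
semilocal rings, and nothing is assumed about $2$ or about the size of the
residue fields. In characteristic~$2$ one has to decide which factor carries the
quadratic pair. It is the quaternion factor; Example~\ref{side.ex} shows that the
other choice leads to a false statement. Example~\ref{rings.ex} shows that the
theorem does not extend to all commutative rings.

The main tool is a quadratic map from half-spinors to endomorphisms, which is
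defined over $\mz$ and equivariant up to scalars. When $2$ is invertible it
amounts to the classical moment map. Its integral normalization is modeled on the
quadratic ring of a Bhargava cube~\cite{Bh}; see also~\cite{Po}. We claim no
novelty for the geometry of the half-spin representation over a field, which has
recently been studied in all characteristics by \v{C}esnavi\v{c}ius
\cite[\S6]{Ce} in connection with the Kneser--Tits problem.

Applied to pairs of half-spinors, the same map lets us relax the condition on the
Clifford algebra. When a component has index~$2$ there is in general no tensor
product decomposition \cite[Rem.~1.2]{QT3}, but Theorem~\ref{cubic.thm} provides
one for the centralizer of a cubic \'etale subalgebra. To our knowledge this is
new even for quadratic forms over fields of characteristic~$0$, where it is an
analogue of the description by Izhboldin and Karpenko~\cite{IK} of
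$8$-dimensional forms with trivial discriminant and Clifford algebra of index~$4$
as quadratic transfers. The involutions concerned are those from which
Petrov~\cite{Pe} constructs Lie algebras of type $E_7$. By
Example~\ref{index4.ex}, the bound~$2$ on the index is optimal. The last section
contains applications. In particular, the obstruction to the existence of
involutions with trivial invariants found in \cite[\S2.1]{QT3} disappears in
characteristic~$2$.
\medbreak

In what follows $R$ is a nonzero commutative ring. Projective modules are
finitely generated of constant rank, and Azumaya algebras have constant degree.
The ring $R$ is an \emph{LG ring} if every polynomial over $R$, in any number of
variables, whose values generate the unit ideal takes a unit value. Examples are
semilocal rings, zero-dimensional rings and the ring of all algebraic integers.
Projective modules over an LG ring are free; see \cite{EG,GN}. The word
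\emph{locally} means ``after a faithfully flat extension of $R$''; we freely
enlarge this extension and break it into finitely many direct factors. Elements,
submodules and open subschemes that are defined locally, independently of the
local choices, descend to $R$.

We refer to \cite{Kn}, \cite[\S\S2.7, 4]{CF} and \cite[\S1]{Ru} for the following
facts. An involution is \emph{orthogonal} if it is locally adjoint to a regular
symmetric bilinear form. (In characteristic~$2$ this includes symplectic
involutions.) A quadratic space $(V,\varphi)$, always with regular polar form,
has an adjoint algebra with quadratic pair $\Ad_\varphi$. Every Azumaya algebra
of even degree with quadratic pair $(A,\sigma,f)$ is locally isomorphic to
$\Ad_\varphi$ with $\varphi$ hyperbolic. If $2\in R^\times$, then $f$ is half the
reduced trace and may be forgotten. Isomorphisms between algebras adjoint to
quadratic spaces, or to symmetric bilinear spaces, are locally induced by
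isometries. The Clifford algebra $C=C(A,\sigma,f)$ is functorial, commutes with
scalar extension, and equals $C_0(\varphi)$ for $\Ad_\varphi$. An
\emph{orientation} is an idempotent $z$ such that the center of $C$ is
$Rz\oplus R(1-z)$; it exists exactly when the discriminant is trivial. We say
that $(A,\sigma,f)$ has \emph{trivial invariants} if the Brauer class $[zC]$
vanishes for some orientation $z$. Over a field of characteristic different
from~$2$, in degree~$12$, this is the condition $e_1(\sigma)=e_2(\sigma)=0$
of~\cite{QT3}.

A quaternion algebra with quadratic pair $(H,\rho,g)$ is locally $\Ad_\nu$, where
$\nu(\lambda p+\lambda'p')=\lambda\lambda'$ on a module with basis $p,p'$. The
diagonal matrices descend to a quadratic \'etale subalgebra $K\subset H$, the
\emph{discriminant algebra} of $(\rho,g)$. Conversely, every quadratic \'etale
subalgebra of $H$ comes from a unique quadratic pair. If $(A_0,\sigma_0)$ is an
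algebra with orthogonal involution, locally adjoint to $(V_0,\beta)$, then
$(A_0,\sigma_0)\otimes(H,\rho,g)$ is the algebra with quadratic pair that is
locally adjoint to
\begin{equation}\label{tensor.eq}
(\beta\otimes\nu)(v\otimes p+v'\otimes p')=\beta(v,v').
\end{equation}
If $\deg A_0=6$, the module $\bigwedge^6V_0$ with the bilinear form $-\det\beta$
descends to $R$. When $R$ is LG the result is $\qform{d_0}$ for a unit $d_0$,
unique up to squares, which is the \emph{discriminant} of $\sigma_0$.

For example, let $q_1,q_2,q_3$ be invertible pure (i.e., trace zero) elements of
a quaternion algebra $H'$, and let $\Ad_{\qform{q_1,q_2,q_3}}$ be $M_3(H')$ with
the involution adjoint to the skew-hermitian form $\qform{q_1,q_2,q_3}$ over
$(H',\ba)$. Locally $H'=M_2(R)$, and this involution is adjoint to the sum of the
three symmetric forms $(u,v)\mapsto\det(u,q_iv)$ on $R^2$, whose determinants are
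$-q_i^2$. It is therefore orthogonal, of discriminant $q_1^2q_2^2q_3^2$. Over a
field of characteristic~$2$ it is symplectic only if all the $q_i$ are central.

\section{Decomposability}

Most choices in this paper are choices of a point in an open subset of an affine
space. The first lemma, whose method is that of~\cite{GN}, reduces them to fields
over which all Azumaya algebras split. The \emph{test fields} of $R$ are the
finite fields among its residue fields at maximal ideals, and the algebraic
closures of the infinite ones.

\begin{lem}\label{LG.lem}
Let $R$ be an LG ring.
\begin{enumerate}
\item[(i)] An open subscheme of the affine space of a projective $R$-module has
an $R$-point if it has a point over every test field.
\item[(ii)] Let $\Lambda$ be an Azumaya algebra over a finite \'etale $R$-algebra
$K$ of constant rank, and let $M$, $N$ be projective $\Lambda$-modules of
constant ranks $m\leq n$ over $K$. Then $M$ is isomorphic to a direct summand of
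$N$, and to $N$ itself if $m=n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The module is free. Let $I\subset R[X_1,\dots,X_r]$ be an ideal defining the
complement of the open subscheme. A nonzero polynomial over an infinite field
takes a nonzero value, so the values of the elements of $I$ are not all contained
in one maximal ideal. Hence the values of finitely many $P_i\in I$ generate the
unit ideal. The polynomial $\sum Y_iP_i(X)$ then takes a unit value, and the
corresponding $X$ is the required point.

(ii) The statement is clear over the test fields, where $\Lambda$ is semisimple.
Apply (i) to the pairs $(u,v)\in\Hom_\Lambda(M,N)\times\Hom_\Lambda(N,M)$ such
that $vu$ is invertible.
\end{proof}

Let $K$ be a quadratic \'etale algebra over an LG ring $R$, with conjugation
$\iota$ and norm form $n_K$. As $K/R$ is free, $K=R\oplus Rk_0$ for some $k_0$,
and $\delta=k_0-\iota(k_0)$ is a unit with $\iota(\delta)=-\delta$. If $K$ lies
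in a quaternion algebra $H$, Lemma~\ref{LG.lem}(ii) gives $H=K\oplus Kj$ with
$jk=\iota(k)j$ for $k\in K$ and $j^2=c\in R^\times$. We write $H=(K,c)$. This
algebra only depends on $c$ modulo norms, and its Brauer class is multiplicative
in $c$. If the class vanishes, then $c$ is a norm. Indeed, $H=\End_R(P)$ with $P$
an invertible $K$-module, so we may take $P=K$; then $j$ acts by
$k\mapsto u\,\iota(k)$ for some $u\in K$, and $c=n_K(u)$.

The next result extends the descent theorem \cite[Th.~1.3]{QT2} to LG rings.

\begin{prop}\label{descent.prop}
Let $K$ be a quadratic \'etale algebra over an LG ring $R$, let $B$ be an Azumaya
$K$-algebra of degree~$6$ with $2[B]=0$, and let $\tau$ be an involution on $B$
extending $\iota$. There is a quaternion $R$-algebra $H'$, and a basis
$q_1,q_2,q_3$ of its pure quaternions consisting of units, such that
\[
(B,\tau)\simeq\Ad_{\qform{q_1,q_2,q_3}}\otimes(K,\iota).
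\]
\end{prop}

\begin{proof}
Over a test field, $B$ is split and $n_K$ is onto. Regular hermitian forms over
$K$, or over a matrix algebra with unitary involution, are then classified by
their rank. We use this in Steps 1 and~2.

\emph{Step 1: a symmetric idempotent.} The reduced rank of a projective module
over an Azumaya $K$-algebra is its $K$-rank divided by the degree of the algebra.
It is preserved by Morita equivalence. As in~\cite{AW}, we use an exterior power
to produce a small module. Locally $B=\End(N)$, and the endomorphisms of
$N^{\otimes3}$ with image in the direct summand $\bigwedge^3N$ of alternating
tensors descend to a projective right ideal of $B^{\otimes3}$ of reduced
rank~$20$. Since $3[B]=[B]$, there is a projective right $B$-module of reduced
rank~$20$. By Lemma~\ref{LG.lem}(ii) it has $B^3$ as a direct summand. The
complement has reduced rank~$2$, and by the same lemma it is isomorphic to $e_0B$
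for an idempotent $e_0\in B$.

Consider the $a\in Be_0$ for which left multiplication by $\tau(a)a$ is a
bijection $e_0B\to\tau(e_0)B$. This is an open condition. Over a test field,
$\tau$ is the conjugate transpose involution, there is a unit $u$ with
$ue_0u^{-1}=\operatorname{diag}(1,1,0,0,0,0)$, and $a=ue_0$ satisfies the
condition. So there is such an $a$ over $R$. Let $a'\in e_0B\tau(e_0)$ be the
unique element with $a'\tau(a)a=e_0$ and $\tau(a)aa'=\tau(e_0)$. By uniqueness
$\tau(a')=a'$. Hence $e=aa'\tau(a)$ is a symmetric idempotent with
$eB\simeq e_0B$.

Now $Q=eBe$ is a quaternion $K$-algebra with the involution $\theta=\tau|_Q$. The
right $Q$-module $M=Be$ has rank~$12$ over $K$, we have $B=\End_Q(M)$, and $\tau$
is adjoint to the regular hermitian form $h(u,v)=\tau(u)v$ on $M$.

\emph{Step 2: a diagonalization.} Let $\Sigma$ be the $R$-module of
$\theta$-symmetric elements in $Q$. Galois descent gives $\Sigma\otimes K=Q$, so
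$\Sigma$ is free of rank~$4$ and $(y,s)\mapsto\Trd(\overline ys)$ is a regular
$R$-valued bilinear form on it. Fix a basis of $\Sigma$. For
$x_1,x_2,x_3\in\Sigma$ define $y\in\Sigma$ by
\begin{equation}\label{cross.eq}
\Trd(\overline ys)=\det(x_1,x_2,x_3,s)\qquad\text{for all $s\in\Sigma$.}
\end{equation}
Consider the triples in $M^3$ for which the Gram--Schmidt process yields
orthogonal vectors $v_1,v_2,v_3$ such that each $x_i=h(v_i,v_i)$ is invertible,
and such that $y$ is invertible. They form an open subscheme. Over a test field
$k$ we have $(Q,\theta)\simeq(M_2(k),\ba)\otimes(K,\iota)$, and $h$ has an
orthogonal basis on which it takes any three prescribed units of $\Sigma$.
Prescribe
\[
x_1=\delta\smat{1}{0}{0}{-1},\qquad x_2=\delta\smat{1}{1}{0}{-1},\qquad
x_3=\delta\smat{1}{0}{1}{-1}.
\]
These elements are independent and orthogonal to $1$, so $y\in k^\times$. By
Lemma~\ref{LG.lem}(i) we may therefore choose $v_1,v_2,v_3$ as above over $R$.
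They span a free direct summand of $M$, hence they form a basis, by comparison of
ranks.

\emph{Step 3: descent.} The involution $\theta'=\Int(y^{-1})\circ\theta$ commutes
with quaternion conjugation. Their composite is an $\iota$-semilinear
automorphism of $Q$ of order~$2$. Its fixed ring $H'$ is a quaternion $R$-algebra
with $(Q,\theta')=(H',\ba)\otimes(K,\iota)$. The form $\delta y^{-1}h$ is
skew-hermitian for $\theta'$, has adjoint involution $\tau$, and has diagonal
entries $q_i=\delta y^{-1}x_i$. By~\eqref{cross.eq} the $q_i$ have trace zero, so
$\theta'(q_i)=-q_i=\overline{q_i}$, that is, $q_i\in H'$. This gives the
isomorphism. Finally, since $y$ is a unit, the $x_i$ are independent modulo every
maximal ideal of $R$. The same holds for the $q_i$, which therefore form a basis
of the pure quaternions of $H'$.
\end{proof}

From now on $(A,\sigma,f)$ is an Azumaya $R$-algebra of degree~$12$ with
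quadratic pair. A \emph{polarization} of $(A,\sigma,f)$ is a subalgebra
$K\subset A$ with the following local description: $(A,\sigma,f)=\Ad_\varphi$,
the underlying module is a direct sum $U\oplus U'$ of totally isotropic
submodules, and $K$ is spanned by the two projections. Then $U$ and $U'$ are dual
to each other, and $K$ is quadratic \'etale. Like \cite[Prop.~1.1]{QT3}, whose
proof we follow, the next statement makes no assumption on the Clifford algebra.

\begin{prop}\label{dec.prop}
Let $R$ be an LG ring. A subalgebra $K\subset A$ is a polarization if and only if
there is a decomposition
\[
(A,\sigma,f)=(A_0,\sigma_0)\otimes(H,\rho,g),
\]
with $\sigma_0$ orthogonal and $H$ a quaternion algebra, such that $K$ is the
discriminant algebra of $(\rho,g)$. One may then take
$(A_0,\sigma_0)=\Ad_{\qform{q_1,q_2,q_3}}$ as in Proposition~\ref{descent.prop}.
\end{prop}

\begin{proof}
The ``if'' part follows from~\eqref{tensor.eq}, over any ring. Conversely, let
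$K$ be a polarization. Its centralizer $B$ is an Azumaya $K$-algebra of
degree~$6$, Brauer-equivalent to $A\otimes K$, so $2[B]=0$. The involution
$\sigma$ preserves $B$ and induces $\iota$ on $K$.
Proposition~\ref{descent.prop} gives a $\sigma$-stable subalgebra
$(A_0,\sigma_0)=\Ad_{\qform{q_1,q_2,q_3}}$ of $B$. Its centralizer $H$ in $A$ is
a quaternion algebra containing $K$, and $A=A_0\otimes H$. Let $(\rho,g)$ be the
quadratic pair on $H$ defined by $K$.

We compare the quadratic pairs locally. Write $A_0=\End(V_0)$ and
$H=\End(Rp\oplus Rp')$ with $K$ diagonal. Then $(\sigma,f)$ is adjoint to a form
$\varphi$ for which $V_0\otimes p$ and $V_0\otimes p'$ are totally isotropic. So
$\varphi(v\otimes p+v'\otimes p')=\beta(v,v')$ for a regular bilinear form
$\beta$ on $V_0$, and $\beta(av,v')=\beta(v,\sigma_0(a)v')$ for $a\in A_0$. Since
$\sigma_0$ is orthogonal, $\beta$ is symmetric. Thus $\varphi=\beta\otimes\nu$.
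\end{proof}

A polarization $K$ determines an orientation. Locally,
$C(\varphi)=\End(\bigwedge U)$, where $U$ acts by multiplication and $U'$ by
contraction. The submodules $\bigwedge^6U$ and $\bigwedge^6U'$ of $C_0(\varphi)$
generate the (non-unital) subalgebra $\varepsilon C_0(\varphi)\varepsilon$, where
$\varepsilon$ is the projection on $\bigwedge^0U\oplus\bigwedge^6U$. The
definition of this subalgebra is symmetric in $U$ and $U'$, so it descends to a
quaternion algebra $E_K=\varepsilon C\varepsilon$. There is a unique orientation
$z_K$ with $E_K\subset z_KC$; locally it is the projection on the even part of
$\bigwedge U$. We have $[z_KC]=[E_K]$. Over fields of characteristic different
from~$2$, the following formula is due to Tao~\cite{Tao}.

\begin{lem}\label{Tao.lem}
For any decomposition as in Proposition~\ref{dec.prop}, we have
$[z_KC]=[H]+[(K,d_0)]$, where $d_0$ is the discriminant of $\sigma_0$.
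\end{lem}

\begin{proof}
Write $H=K\oplus Kj$ with $j^2=c$, and fix a generator $\xi$ of the descent of
$\bigwedge^6V_0$ on which $-\det\beta$ takes the value $d_0$. Locally, choose a
basis $v_1,\dots,v_6$ of $V_0$ with $\xi=v_1\wedge\dots\wedge v_6$, and write
$jp'=ap$, $jp=a'p'$, so that $aa'=c$. In $C_0(\beta\otimes\nu)$ put
\[
\omega=(v_1\otimes p)\cdots(v_6\otimes p),\qquad
\omega'=(v_1\otimes p')\cdots(v_6\otimes p'),\qquad j_+=a^3\omega+a'^3\omega'.
\]
Reversing six anticommuting factors changes the sign, so
$\omega\omega'+\omega'\omega=-\det(\beta(v_i,v_j))\,\varepsilon=d_0\varepsilon$.
As $\omega^2=\omega'^2=0$, we get $j_+^2=c^3d_0\varepsilon$. Embed $K$ in $E_K$
by sending the projections on $Rp$ and $Rp'$ to the idempotents
$d_0^{-1}\omega\omega'$ and $d_0^{-1}\omega'\omega$. Conjugation by $j_+$
exchanges these idempotents.

Replacing $(p,p')$ by $(up,u^{-1}p')$ multiplies $a,a',\omega,\omega'$ by
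$u^{-2},u^2,u^6,u^{-6}$. This changes neither $j_+$ nor the embedding of $K$, and
the same is true of the exchange of $p$ and $p'$. So both are defined over $R$,
and $E_K\simeq(K,c^3d_0)$.
\end{proof}

It remains to construct polarizations. We start with the split situation over
$\mz$, and keep the same notation after scalar extension. Let $U$ be free with
basis $e_1,\dots,e_6$, let $U'$ be its dual with dual basis $e'_1,\dots,e'_6$,
and let $\varphi_0$ be the hyperbolic form on $V=U\oplus U'$, with polar form
$b$. Let $S=\bigwedge U$, let $S_+$ be its even part, and let $z_+$ be the
corresponding orientation. For $\gamma\in\Spin=\Spin(\varphi_0)$, let
$\chi(\gamma)$ be the isometry $v\mapsto\gamma v\gamma^{-1}$ of $V$. Put
$\omega=e_1\cdots e_6\in S$. For $s,s'\in S$ let $\qform{s,s'}$ be the
coefficient of $\omega$ in $\tilde ss'$, where $s\mapsto\tilde s$ reverses
products. This form is alternating, and $\qform{vs,s'}=\qform{s,vs'}$ for
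$v\in V$ (see \cite[\S1.3]{Ru}). It is therefore $\Spin$-invariant.

\begin{lem}\label{spinor.lem}
There are a quadratic map $x\colon S_+\to\End(V)$ and a quartic form $\Delta$ on
$S_+$, both with integer coefficients, such that $\Delta(1+\omega)=1$ and the
following hold for every ring $R$ and every $w\in S_+\otimes R$.
\begin{enumerate}
\item[(i)] For $\gamma\in\Spin(R)$, we have $\Delta(\gamma w)=\Delta(w)$, and
$x(\gamma w)-\chi(\gamma)x(w)\chi(\gamma)^{-1}$ is a scalar.
\item[(ii)] If $\Delta(w)$ is a unit, then $R[x(w)]$ is a polarization of
$\Ad_{\varphi_0}$ with orientation $z_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $m(w)\in\End(V)$ by
\begin{equation}\label{m.eq}
b(u,m(w)v)=\qform{w,uvw}\qquad\text{for $u,v\in V$.}
\end{equation}
Then $b(v,m(w)v)=0$ and $m(\gamma w)=\chi(\gamma)m(w)\chi(\gamma)^{-1}$. For
$w=1+\omega$ we have $\qform{w,e_ie'_jw}=\delta_{ij}$ and
$\qform{w,e_ie_jw}=\qform{w,e'_ie'_jw}=0$, so $m(1+\omega)$ is $-1$ on $U$ and
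$1$ on $U'$.

The orbit of $1+\omega$ under $\mc^\times\times\Spin(\mc)$ is dense in
$S_+\otimes\mc$. Indeed, the elements $e_ie_j$, $e'_ie'_j$ and $e_1e'_1-e'_1e_1$
of the Lie algebra and the scalars show that its tangent space contains
$\bigwedge^2U$, $\bigwedge^4U$, $\omega-1$ and $\omega+1$. On this orbit $m(w)^2$
is a scalar. Hence $m(w)^2=\Delta(w)$ identically, for a quartic form $\Delta$
with integer coefficients. This form is invariant, and $\Delta(1+\omega)=1$.

Next we show that $m$ is scalar modulo~$2$. Write $w=\sum w_Ie_I$, where $I$ runs
over the even subsets of $\{1,\dots,6\}$, and put $t(w)=\sum w_Iw_J$, summed over
the unordered pairs of complementary even subsets. Let $u,v$ be basis vectors of
$V$. The coefficient of $w_I^2$ in $\qform{w,uvw}$ is $\qform{e_I,uve_I}$. It
vanishes, because $uv$ changes at most two indices and so cannot turn $I$ into
its complement. For $I\neq J$ the coefficient of $w_Iw_J$ is
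\[
\qform{e_I,uve_J}+\qform{e_J,uve_I}=\qform{e_I,(uv-vu)e_J}
\equiv b(u,v)\qform{e_I,e_J}\pmod 2 .
\]
Therefore
\[
x(w)=\tfrac12\bigl(t(w)+m(w)\bigr)
\]
has integer coefficients. So does the scalar $n=tx-x^2=\frac14(t^2-\Delta)$. We
obtain the following identities over $\mz$, hence over every ring:
\begin{equation}\label{x.eq}
x^2-tx+n=0,\qquad t^2-4n=\Delta,\qquad b(v,xv)=t\,\varphi_0(v).
\end{equation}

It suffices to prove (i) for the universal pair $(\gamma,w)$, over the coordinate
ring of $\Spin\times S_+$. This ring has no $2$-torsion, since $\Spin$ is smooth
over $\mz$. Twice the difference in (i) is the scalar $t(\gamma w)-t(w)$, so the
difference is itself a scalar.

Suppose $\Delta(w)$ is a unit. Locally $X^2-tX+n=(X-r)(X-r')$ with $r-r'$
invertible, so $V$ is the direct sum of the two eigenmodules of $x$, and $R[x]$
is spanned by the two projections. If $xv=rv$, then \eqref{x.eq} gives
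$2r\varphi_0(v)=(r+r')\varphi_0(v)$, whence $\varphi_0(v)=0$. The same holds for
$r'$, so $R[x]$ is a polarization. Its orientation can be computed in the
universal case, over the domain $\mz[w_I][\Delta^{-1}]$, where it is either $z_+$
or $1-z_+$. At $w=1+\omega$ the element $x$ is the projection on $U'$ along $U$,
so the orientation is $z_+$.
\end{proof}

We can now prove the main result. For a field of characteristic different
from~$2$, the equivalence of (a) and (b) is \cite[Th.~1.3]{QT3}.

\begin{thm}\label{main.thm}
Let $(A,\sigma,f)$ be an Azumaya algebra of degree~$12$ with quadratic pair over
an LG ring $R$, for instance over any field or any semilocal ring. The following
are equivalent:
\begin{enumerate}
\item[(a)] $(A,\sigma,f)$ has trivial invariants;
\item[(b)] there are an Azumaya algebra of degree~$6$ with orthogonal involution
$(A_0,\sigma_0)$, of discriminant $d_0$, and a quaternion algebra with quadratic
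pair $(H,\rho,g)$, of discriminant algebra $K$, such that
\[
(A,\sigma,f)\simeq(A_0,\sigma_0)\otimes(H,\rho,g)
\qquad\text{and}\qquad H\simeq(K,d_0).
\]
\end{enumerate}
In {\rm(b)} one may take $(A_0,\sigma_0)=\Ad_{\qform{q_1,q_2,q_3}}$, where the
units $q_1,q_2,q_3$ form a basis of the pure quaternions of a quaternion algebra.
In particular, $\sigma_0$ may be chosen so that it is not symplectic over any
residue field.
\end{thm}

\begin{proof}
Lemma~\ref{Tao.lem} shows that (b) implies (a). Assume (a), and let $z$ be an
orientation with $zC=\End_R(W)$ for a projective module $W$ of rank~$32$. Over an
$R$-algebra, call \emph{frame} an isomorphism $(A,\sigma,f)\to\Ad_{\varphi_0}$
carrying $z$ to $z_+$, together with a linear isomorphism $W\to S_+$ inducing the
resulting isomorphism $zC\to\End(S_+)$. Frames exist locally, since an improper
isometry of $\varphi_0$ exchanges $z_+$ and $1-z_+$. They also exist over the
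test fields, where $A$ is split and forms of trivial discriminant are hyperbolic.
An automorphism of $\Ad_{\varphi_0}$ fixing $z_+$ is locally induced by a proper
isometry, hence by an element of $\Spin$. So any two frames differ locally by an
element of $\mathbb G_m\times\Spin$.

By Lemma~\ref{spinor.lem}(i), the condition that $\Delta$ be invertible does not
depend on the frame. It defines an open subscheme of the affine space of $W$.
Over each test field this subscheme has a point, corresponding to $1+\omega$. By
Lemma~\ref{LG.lem}(i) it has an $R$-point $w$. Again by Lemma~\ref{spinor.lem},
the subalgebra generated by $x(w)$ does not depend on the frame, and it descends
to a polarization $K\subset A$ with $z_K=z$.

Proposition~\ref{dec.prop} now yields a decomposition with $(A_0,\sigma_0)$ of
the required form. Write $H=(K,c)$. By Lemma~\ref{Tao.lem} we have
$[(K,cd_0)]=[zC]=0$. Hence $cd_0$ is a norm from $K$, and $H\simeq(K,d_0)$.
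\end{proof}

When $2$ is invertible, the quadratic pair may be placed on either factor. In
characteristic~$2$ this is not so, even for split algebras.

\begin{ex}\label{side.ex}
Let $F=\mathbb F_2(\!(t_1)\!)\cdots(\!(t_4)\!)$, let $K=\mathbb F_4\otimes F$,
and let
\[
\varphi=\qform{1,t_1,t_2,t_3,t_4,t_1t_2t_3t_4}\otimes n_K .
\]
By Theorem~\ref{main.thm}, $\Ad_\varphi$ has trivial invariants. Suppose
$\Ad_\varphi\simeq(H,\rho)\otimes(A_0,\sigma_0,f_0)$, in the sense of
\cite[(5.18)]{KMRT}, with $H$ a quaternion algebra. The $\rho$-symmetric elements
and the pure quaternions are hyperplanes of $H$, so they share an element
$u\notin F$. Then $u^2=\lambda\in F$. Over $E=F(\sqrt\lambda)$, the nonzero
element $u'=u-\sqrt\lambda$ satisfies $\rho(u')u'=0$. Hence $H$ and $A_0$ split
over $E$, and $\rho$ becomes adjoint to an isotropic bilinear form. It follows
that $\varphi_E$ has a totally isotropic subspace of dimension~$6$.

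On the other hand, the $\mz^4$-valued valuation of $F$ extends to the purely
inseparable extension $E$, with residue field $\mathbb F_2$ and with a value
group $\Gamma$ such that $(\Gamma:\mz^4)\leq2$. The values of $n_K$ on nonzero
vectors over $E$ are nonzero, with valuation in $2\Gamma$. The kernel of
$\mz^4/2\mz^4\to\Gamma/2\Gamma$ has order at most~$2$, whereas the valuations of
the six coefficients of $\varphi$ have fifteen distinct nonzero differences
modulo $2\mz^4$. So five of these valuations are distinct modulo $2\Gamma$, and
$\varphi_E$ has an anisotropic subspace of dimension~$10$. This is a
contradiction.
\end{ex}

Theorem~\ref{main.thm} applies to the local rings of any commutative ring, but it
does not hold globally. Both steps of the proof can fail: the existence of a
polarization, and the descent.

\begin{ex}\label{rings.ex}
(1) Over $\mz$, let $\varphi$ be the sum of the $E_8$ lattice and two hyperbolic
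planes. Every quadratic \'etale $\mz$-algebra is split and the Brauer group of
$\mz$ is zero, so $\Ad_\varphi$ has trivial invariants. A polarization would be
split, and would make $\varphi$ hyperbolic. Since $\varphi$ has signature~$8$,
there is no polarization, hence no decomposition
$(A_0,\sigma_0)\otimes(H,\rho,g)$.

(2) Let $R=\mc[X_0,\dots,X_4]/(\sum X_i^2-1)$. Take five anticommuting matrices
$\gamma_i\in M_4(\mc)$ of square~$1$, and let $P$ be the image of the idempotent
$\frac12(1+\sum X_i\gamma_i)$. On the real sphere $S^4$, this module gives the
Hopf bundle of rank~$2$, with second Chern class $c_2=\pm1$. Let $\varphi$ be the
hyperbolic form on $N\oplus N^*$, where $N=P\oplus R^4$. Then $\Ad_\varphi$ has
trivial invariants and a polarization, and the bundle $\mathcal V$ on $S^4$
defined by $N\oplus N^*$ has $c_2=\pm2$. Suppose
$\Ad_\varphi\simeq(A_0,\sigma_0)\otimes(H,\rho,g)$. As $S^4$ is $2$-connected,
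$\mathcal V\simeq\mathcal V_0\otimes\mathcal P$ for complex orthogonal bundles of
ranks $6$ and~$2$. The bundle $\mathcal P$ is trivial because
$\pi_3(\mathrm O_2)=0$. The bundle $\mathcal V_0$ is the complexification of a
real bundle, so $c_2(\mathcal V_0)\equiv w_2^2=0\bmod2$. Hence $4$ divides
$c_2(\mathcal V)$, a contradiction.
\end{ex}

\section{Clifford components of index $2$}

We keep the notation of Lemma~\ref{spinor.lem}. For $i=1,2,3$, let
$V_i\subset V$ be spanned by $e_{2i-1},e_{2i},e'_{2i-1},e'_{2i}$, and put
$\eta_i=e_{2i-1}e_{2i}\in S$. Let $P_i\subset S$ have basis $1,\eta_i$, and let
$P'_i\subset S$ have basis $e_{2i-1},e_{2i}$. Then
\begin{equation}\label{S.eq}
S_+=S_0\oplus(P'_1\otimes P'_2\otimes P_3)\oplus(P'_1\otimes P_2\otimes P'_3)
\oplus(P_1\otimes P'_2\otimes P'_3),
\end{equation}
where $S_0=P_1\otimes P_2\otimes P_3$. The Clifford action identifies $V_i$ with
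$\Hom(P_i,P'_i)$, and $\varphi_0|_{V_i}$ with the determinant: for instance
$ae_1+be_2+ce'_1+de'_2$ has matrix $\smat{a}{-d}{b}{c}$. A vector $v\in V_i$ maps
$P'_i$ back to $P_i$ by the adjugate matrix $\overline v$. Let $a\in\End(P_i)$
act on $V_i$ by $v\mapsto v\overline a$. This defines a subalgebra
\[
Q^\circ=\End(P_1)\times\End(P_2)\times\End(P_3)\subset\End(V).
\]

A \emph{cubic decomposition} of $(A,\sigma,f)$ is a subalgebra $Q\subset A$ such
that $(A,\sigma,f,Q)$ is locally isomorphic to $(\Ad_{\varphi_0},Q^\circ)$. The
center $L$ of $Q$ is then a cubic \'etale algebra of symmetric elements, $Q$ and
its centralizer $Q'$ are quaternion $L$-algebras, and the centralizer of $L$ in
$(A,\sigma)$ is
\[
(Q,\ba)\otimes_L(Q',\ba).
\]
When $2$ is invertible, these properties characterize cubic decompositions. If
$L=R\times R\times R$, then $(A,\sigma,f)$ is an orthogonal sum of three products
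of two quaternion algebras, as in \cite[Cor.~3.3]{QT1}. We write $N_{L/R}(Q)$ for
the norm, or corestriction, of $Q$. It is obtained by descent from the tensor
product of the three local factors of $Q$, see~\cite{KO}.

\begin{lem}\label{norm.lem}
A cubic decomposition $Q$ determines an orientation $z_Q$, equal to $z_+$ for
$Q=Q^\circ$, such that $[z_QC]=[N_{L/R}(Q)]$.
\end{lem}

\begin{proof}
The subalgebras $C_0(V_i)=\End(P_i)\times\End(P'_i)$ of $C_0(\varphi_0)$ commute.
Multiplying their first factors gives an isomorphism
\begin{equation}\label{norm.eq}
\End(P_1)\otimes\End(P_2)\otimes\End(P_3)\simeq
\varepsilon_0C_0(\varphi_0)\varepsilon_0\subset z_+C_0(\varphi_0),
\end{equation}
where $\varepsilon_0$ is the projection on $S_0$. An isometry normalizing
$Q^\circ$ locally permutes the $V_i$. By the Skolem--Noether theorem it maps
$V_i$ to $V_j$ by $v\mapsto\gamma'v\gamma^{-1}$, where $\gamma\colon P_i\to P_j$
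and $\gamma'\colon P'_i\to P'_j$ have the same determinant. It induces
conjugation by $\gamma$ on the factor $\End(P_i)$ of $Q^\circ$. It does the same
on the first factor of $C_0(V_i)$, in which a product $uv$ has component
$\overline uv$. Thus $\varepsilon_0$, $z_+$ and~\eqref{norm.eq} descend, and
$N_{L/R}(Q)\simeq\varepsilon_0C\varepsilon_0$.
\end{proof}

For $w=(w_1,w_2)\in S_+\otimes R^2$, let $Q_w$ be the $R$-algebra generated by
the three coefficients of $x(Xw_1+Yw_2)$, viewed as a quadratic form in $X$
and~$Y$. By Lemma~\ref{spinor.lem}(i),
\begin{equation}\label{Qw.eq}
Q_{(\gamma\otimes\alpha)w}=\chi(\gamma)Q_w\chi(\gamma)^{-1}
\qquad\text{for $\gamma\in\Spin(R)$ and $\alpha\in\GL_2(R)$.}
\end{equation}
Over $\mc$, the space $S_+\otimes\mc^2$ is the isotropy representation of
$D_6+A_1\subset E_7$, whose generic stabilizer is known to have type $3A_1$. This
suggests the following lemma.

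\begin{lem}\label{pairs.lem}
The affine space of $S_+\otimes\mz^2$ has an open subscheme $\Omega$, stable
under $\Spin\times\GL_2$, with the following properties. It has a point over
every finite field and every algebraically closed field, and for every
$w\in\Omega(R)$ the algebra $Q_w$ is a cubic decomposition of $\Ad_{\varphi_0}$
with orientation $z_+$.
\end{lem}

\begin{proof}
We first compute $x$ on $S_0$. Let $s\in S_0$. The last three summands
in~\eqref{S.eq} are orthogonal to $S_0$, so \eqref{m.eq} shows that $m(s)$
preserves each $V_i$. Write $s=p+\eta_1p'$ with $p,p'\in P_2\otimes P_3$, and let
$[p,p']$ denote the coefficient of $\eta_2\eta_3$ in $\tilde pp'$; this pairing
is symmetric. For $u,v\in V_1$, the product $uv$ acts on $P_1$ as $\overline uv$,
and $b(u,v)=\Tr(\overline uv)$. Since
$\qform{p+\eta_1p',r+\eta_1r'}=[p,r']-[p',r]$, equation~\eqref{m.eq} says that
$m(s)$ acts on $V_1$ as right multiplication by
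\begin{equation}\label{block.eq}
\begin{pmatrix}-[p,p']&[p,p]\\-[p',p']&[p,p']\end{pmatrix}.
\end{equation}
The same applies to $V_2$ and $V_3$. These are identities over $\mz$, so
$x(s)\in Q^\circ$ over every ring.

A tensor $w\in S_0\otimes R^2=P_1\otimes P_2\otimes P_3\otimes R^2$ gives three
$4\times4$ matrices, by grouping the factors as
$(P_i\otimes P_j)\otimes(P_k\otimes R^2)$. Let $\Omega_0$ be the open subscheme
of $S_0\otimes\mz^2$ where these matrices are invertible and $Q_w=Q^\circ$; the
last condition is open by Nakayama's lemma. It is stable under $\GL_2$.

We claim that the action map $\Spin\times\Omega_0\to S_+\otimes\mz^2$ is smooth.
Both schemes are smooth over $\mz$, so by homogeneity it is enough to show that
the differential at $(1,w)$ is onto for each geometric point $w$ of $\Omega_0$.
The factor $\Omega_0$ accounts for the summand $S_0$ in~\eqref{S.eq}. For basis
vectors $u\in V_1$ and $v\in V_2$, the elements $1+\lambda uv$ lie in $\Spin$.
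Their tangent vectors $uv$ span $\Hom(P_1\otimes P_2,P'_1\otimes P'_2)$. Since
the matrix of $w$ for $\{i,j\}=\{1,2\}$ is invertible, applying these maps to $w$
gives all pairs of elements of $P'_1\otimes P'_2\otimes P_3$. The other two
summands are treated in the same way, and the claim follows.

Let $\Omega$ be the image of this map. It is open and stable under
$\Spin\times\GL_2$. Each $w\in\Omega(R)$ is locally of the form $\gamma w_0$ with
$\gamma\in\Spin$ and $w_0\in\Omega_0$. By~\eqref{Qw.eq}, $Q_w$ is a cubic
decomposition with orientation $z_+$.

It remains to find points. Let $c_1,c_2,c_3$ be distinct nonzero elements of a
field, and put
\begin{equation}\label{point.eq}
w_1=1+\omega,\qquad
w_2=\eta_1+\eta_2+\eta_3+c_1\eta_2\eta_3+c_2\eta_1\eta_3+c_3\eta_1\eta_2 .
\end{equation}
The three $4\times4$ matrices have determinants $\pm(c_i-c_j)$. We have
$t(w_1)=1$ and $t(w_2)=c_1+c_2+c_3$. By~\eqref{block.eq}, computed over
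$\mz[c_1,c_2,c_3]$, the elements $x(w_1)$ and $x(w_2)$ act on $V_i$ as right
multiplication by
\[
\begin{pmatrix}0&0\\0&1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}c_j+c_k&-1\\c_jc_k&c_i\end{pmatrix},
\qquad\text{where $\{i,j,k\}=\{1,2,3\}$.}
\]
Polynomials in $x(w_1)x(w_2)x(w_1)$ yield the idempotent $\smat{0}{0}{0}{1}$ in
each factor separately. As the off-diagonal entries are nonzero, $x(w_1)$ and
$x(w_2)$ generate $Q^\circ$. So $(w_1,w_2)\in\Omega_0$, which settles the
algebraically closed case.

Over a finite field, take a $3\times3$ matrix $(c_{ij})$ with irreducible
characteristic polynomial, and put
\[
w_1=1+\omega,\qquad
w_2=\eta_1+\eta_2+\eta_3+\sum_{i,j}c_{ij}\,e'_{2j}e'_{2i-1}\omega .
\]
Let $\SL_3$ act on the span of $e_1,e_3,e_5$ in the standard way, and on the span
of $e_2,e_4,e_6$ by the contragredient. Its action on $S$ is through $\Spin$,
because elementary transformations of $U$ act as $1+\lambda e_ie'_j$. It fixes
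$w_1$ and $\eta_1+\eta_2+\eta_3$, and it conjugates the matrix $(c_{ij})$. Over
the algebraic closure, $(w_1,w_2)$ can thus be brought to the
form~\eqref{point.eq}. Hence it lies in $\Omega$.
\end{proof}

\begin{thm}\label{cubic.thm}
Let $(A,\sigma,f)$ be an Azumaya algebra of degree~$12$ with quadratic pair over
an LG ring $R$, and let $T$ be a quaternion $R$-algebra. The following are
equivalent:
\begin{enumerate}
\item[(a)] the discriminant of $(\sigma,f)$ is trivial, and $[zC]=[T]$ for some
orientation $z$;
\item[(b)] $(A,\sigma,f)$ has a cubic decomposition $Q$, with center $L$, such
that $[N_{L/R}(Q)]=[T]$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{norm.lem} shows that (b) implies (a). Assume (a), so that
$zC\otimes T=\End_R(W)$ for a projective module $W$ of rank~$64$. A frame now
consists of an isomorphism $(A,\sigma,f)\to\Ad_{\varphi_0}$ carrying $z$ to
$z_+$, an isomorphism $T\to M_2(R)$, and a compatible linear isomorphism
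$W\to S_+\otimes R^2$. As in the proof of Theorem~\ref{main.thm}, frames exist
locally and over the test fields, and two of them differ locally by an element of
$\Spin\times\GL_2$. So $\Omega$ descends to an open subscheme of the affine space
of $W$. By Lemmas \ref{pairs.lem} and~\ref{LG.lem}(i), it has an $R$-point $w$.
By~\eqref{Qw.eq} the algebra $Q_w$ does not depend on the frame, and it descends
to a cubic decomposition $Q$ with $z_Q=z$. Lemma~\ref{norm.lem} gives
$[N_{L/R}(Q)]=[T]$.
\end{proof}

Suppose $R$ is LG and $Q$ is a cubic decomposition of $\Ad_\varphi$, for a
quadratic space $(M,\varphi)$. By Lemma~\ref{LG.lem}(ii), $M=Qv$ is free of
rank~$1$ over $Q$. Locally $v=v_1+v_2+v_3$ and
$\varphi(av)=\sum\Nrd(a_i)\varphi(v_i)$ for $a=(a_1,a_2,a_3)\in Q$. The triple
$(\varphi(v_i))_i$ descends to an element $\lambda\in L$, which is a unit because
$\varphi$ is regular. Thus
\begin{equation}\label{transfer.eq}
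\varphi\simeq\Tr_{L/R}\circ\,(\qform\lambda n_Q),
\end{equation}
where $n_Q$ is the reduced norm form of $Q$. We use this to show that
Theorem~\ref{cubic.thm} does not extend to Clifford components of index~$4$.

\begin{ex}\label{index4.ex}
Let $F$ be the field of iterated Laurent series over $\mc$ in seven variables
$a,x,y,r,s,r',s'$, and let
\[
\varphi=\qform{x,y,xy,r,s,rs}\perp\qform a\qform{x,y,xy,r',s',r's'}.
\]
Both summands are Albert forms. So $\varphi$ has trivial discriminant, and its
Clifford invariant $e_2(\varphi)=(r,s)+(r',s')$ has index~$4$. Suppose
$\Ad_\varphi$ has a cubic decomposition $Q$. Over an extension $E/F$ of degree
$1$ or~$3$ we have $L_E=E\times L'$ and $Q_E=Q_1\times Q_2$.
By~\eqref{transfer.eq}, $\varphi_E$ has a subform $\psi$ similar to $n_{Q_1}$. By
Lemma~\ref{norm.lem}, the class $e_2(\varphi_E)+e_2(\psi)=[N_{L'/E}(Q_2)]$ has
index at most~$4$.

The field $E$ has the same square classes as $F$, and by Springer's theorem its
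Witt ring is the group ring $\mathbb F_2[E^\times/E^{\times2}]$. Hence $\psi$ is
obtained by selecting four of the twelve entries of $\varphi$, with product a
square. The only possibilities are $\psi=\qform{1,a}\qform{u,v}$, where $u,v$ are
distinct elements of $\{x,y,xy\}$. But then
$e_2(\varphi_E)+e_2(\psi)=(r,s)+(r',s')+(a,uv)$, which has index~$8$ over $F$,
hence also over $E$. So there is no cubic decomposition.
\end{ex}

\section{Applications}

\subsection{Existence of quadratic pairs with trivial invariants}

By Theorem~\ref{main.thm}, the Azumaya algebras of degree~$12$ over an LG ring
that carry a quadratic pair with trivial invariants are the algebras
$M_3(H')\otimes(K,q_1^2q_2^2q_3^2)$, with $q_1,q_2,q_3$ invertible pure
quaternions in $H'$. In every characteristic other than~$2$, some central simple
algebras of degree~$12$ and exponent~$2$ are not of this form
\cite[Ex.~2.2]{QT3}. Characteristic~$2$ behaves differently.

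\begin{cor}\label{exist.cor}
Over a field $F$ of characteristic~$2$, a central simple algebra $A$ of
degree~$12$ carries a quadratic pair with trivial invariants if and only if
$2[A]=0$.
\end{cor}

\begin{proof}
The condition is necessary for the existence of an $F$-linear involution. If it
holds, Albert's theorem \cite[(16.1)]{KMRT} gives $A\simeq M_3(H')\otimes H$ for
quaternion algebras $H'$ and $H$. Choose generators $i,j$ of $H$ with $i^2+i=a$,
$j^2=c\neq0$ and $ij+ji=j$, and choose $i',j',a',c'$ likewise for $H'$. Put
$\lambda=a'+c$ and
\[
d_0=\lambda^2+c=\lambda^2+\lambda+a',\qquad\text{so that}\qquad
d_0=(\lambda+j)^2=\Nrd(\lambda+i').
\]
If $d_0=0$, then $H$ is split. Condition (b) of Theorem~\ref{main.thm} then holds
with $K=F\times F$ and any orthogonal involution on $M_3(H')$.

Suppose $d_0\neq0$. The element $k=ij^{-1}(\lambda+j)$ has trace~$1$ and
satisfies $k(\lambda+j)+(\lambda+j)k=\lambda+j$. So $K=F[k]$ is quadratic \'etale
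and $H=(K,d_0)$. The pure quaternions $q_1=j'$, $q_2=(\lambda+i')j'$ and $q_3=1$
of $H'$ have squares $c'$, $d_0c'$ and~$1$. Thus $\Ad_{\qform{q_1,q_2,q_3}}$ has
discriminant $d_0$, and condition (b) holds again.
\end{proof}

\subsection{Quadratic spaces of rank $12$}

For split algebras, the two theorems take the following form. Part (i) is
Pfister's theorem over LG rings. Results of this kind over semilocal rings go
back to Baeza \cite[Ch.~V]{Ba}, and we do not claim (i) as new in that setting.

\begin{cor}\label{forms.cor}
Let $(M,\varphi)$ be a quadratic space of rank~$12$ over an LG ring $R$.
\begin{enumerate}
\item[(i)] The algebra $\Ad_\varphi$ has trivial invariants if and only if
$\varphi\simeq\qform{\lambda_1,\dots,\lambda_6}\otimes n_K$ for a quadratic
\'etale algebra $K$ and units $\lambda_i$ with $\lambda_1\cdots\lambda_6=-1$.
\item[(ii)] Let $T$ be a quaternion $R$-algebra. The form $\varphi$ has trivial
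discriminant and $[C(\varphi)]=[T]$ if and only if
$\varphi\simeq\Tr_{L/R}\circ\,(\qform\lambda n_Q)$ for a cubic \'etale algebra
$L$, a unit $\lambda\in L$, and a quaternion $L$-algebra $Q$ with
$[N_{L/R}(Q)]=[T]$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Since $\End_R(K)=(K,1)$, the condition is sufficient by Lemma~\ref{Tao.lem}.
Conversely, the proof of Theorem~\ref{main.thm} gives a polarization $K$ with
$[z_KC]=0$. We have $\varphi(kv)=n_K(k)\varphi(v)$ for $k\in K$ and $v\in M$, as
one sees locally. By Lemma~\ref{LG.lem}(i) there is a vector $v$ such that
$\lambda_1=\varphi(v)$ is a unit. Then $Kv\simeq\qform{\lambda_1}n_K$ is a
regular subspace, and its orthogonal complement is $K$-stable. Repeating the
argument gives $\varphi\simeq\qform{\lambda_1,\dots,\lambda_6}\otimes n_K$. By
Lemma~\ref{Tao.lem}, $-\lambda_1\cdots\lambda_6$ is a norm from $K$. Dividing
$\lambda_6$ by this norm does not change the isometry class.

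(ii) For any orientation $z$ we have $zC_0(\varphi)=zC(\varphi)z$, and this
algebra is Brauer-equivalent to $C(\varphi)$. The condition is therefore
necessary by Theorem~\ref{cubic.thm} and~\eqref{transfer.eq}. Conversely, if
$\varphi$ is such a transfer, then $Q$, acting by left multiplication, is a cubic
decomposition of $\Ad_\varphi$: locally $L$ and $Q$ are split and $\lambda$ is a
square. We conclude by Lemma~\ref{norm.lem}.
\end{proof}

\end{document}
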